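\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Complete flows and real level sets of the Pfaff lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kodama and Pierce proved that the finite Pfaff lattice has a full set of commuting integrals. The Arnold--Liouville theorem also requires complete flows, and real solutions of the lattice may blow up. We find all symplectic leaves of unreduced Hessenberg matrices on which no blow-up occurs. The criterion involves the quadratic form defined by the $\mathfrak{sp}(n)$-part of the Lax matrix, and it can be tested at any one point of the leaf. The generic complete leaves fall into three open families. On these we prove that all $n^2-1$ commuting flows are complete, and that the moment map makes a generic level set a product of finitely many tori with the interior of a polytope. Its components are $\mathbb T^{n^2-n}\times\R^{n-1}$ or $\mathbb T^{n^2-2n}\times\R^{2n-1}$. The GOE lattice lies in one of the families, and the GSE lattice on the boundary of another.
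\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Pfaff lattice is the Hamiltonian system behind the SR algorithm \cite{WE} and the orthogonal and symplectic matrix ensembles \cite{AHM,AM}. Kodama and Pierce \cite{KP1} proved that its finite version is completely integrable, in the sense that a generic symplectic leaf carries enough independent integrals in involution. This does not yet describe the real level sets, because the flows can reach infinity in finite time. We determine the leaves on which this does not happen, and then describe the level sets.

\subsection{The phase space and the integrals}

Let $n\ge2$, and divide real $2n\times2n$ matrices into $2\times2$ blocks. Let $J$ be block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and let $Sp(n)=\{P:PJP^T=J\}$. Let $G^+$ be the group of block lower triangular matrices whose diagonal blocks are positive scalars, and let $\mathfrak k$ be its Lie algebra. Then $\mathfrak{gl}(2n)=\mathfrak k\oplus\mathfrak{sp}(n)$, with projections $\pi_{\mathfrak k}$ and $\pi_{\mathfrak{sp}}$.

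The phase space $Z^+$ consists of the lower Hessenberg matrices with superdiagonal $(1,a_1,1,\dots,a_{n-1},1)$, where $a_k>0$, and diagonal $(0,b_1,-b_1,\dots,b_{n-1},-b_{n-1},0)$. We put $b_0=b_n=0$ and $c_k=L_{2k+1,2k}$. For $n=3$,
\[
L=\begin{pmatrix}
0&1&0&0&0&0\\ {*}&b_1&a_1&0&0&0\\ {*}&c_1&-b_1&1&0&0\\
{*}&*&*&b_2&a_2&0\\ {*}&*&*&c_2&-b_2&1\\ {*}&*&*&*&*&0
\end{pmatrix}.
\]
Other signs of the $a_k$ reduce to this case by conjugation with ${\rm diag}(\pm I_2,\dots,\pm I_2)$, which commutes with all the flows below. If some $a_k=0$, the lattice splits into smaller ones, and we do not consider this case.

An $Sp(n)$-invariant Hamiltonian $F$ generates the flow
\begin{equation}\label{flow}
\frac{dL}{dt}=[L,\pi_{\mathfrak k}\nabla F(L)]
\end{equation}
on $Z^+$. The \emph{Pfaff hierarchy} consists of the flows with $\nabla F=L^j$ and times $t_j$, for $1\le j\le 2n-1$. The \emph{Pfaff lattice} is the $t_1$-flow. The integrals found in \cite[\S2]{KP1} are the coefficients $F_{r,k}$ of
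\[
F_L(x,y,z)=\det[(x-y)L+yJL^TJ-zI].
\]
They are $Sp(n)$-invariant and in involution, and they supply $n$ Casimirs and $n^2-1$ generically independent Hamiltonians.

\subsection{The symplectic leaves}

Matrices act from the right on the space $V=\R^{2n}$ of row vectors, with standard basis $e_i$ and symplectic form $\omega(x,y)=xJy^T$. To a matrix $X$ we attach
\[
S_X=\tfrac12(X+JX^TJ)\in\mathfrak{sp}(n),\qquad q_X(x,y)=\omega(x,yS_X).
\]
The form $q_X$ is symmetric, and $q_X(x):=q_X(x,x)=\omega(x,xX)$. In particular, real eigenvectors of $X$ are null for $q_X$. We often omit the subscripts. For $L\in Z^+$,
\begin{equation}\label{entries}
q(e_{2k-1})=1,\qquad 2q(e_{2k-1},e_{2k})=b_{k-1}+b_k,\qquad 2q(e_{2k-1},e_{2k+1})=c_k .
\end{equation}

A matrix is determined by $S$, its blocks above the diagonal, and the traces of its diagonal blocks, and these data are arbitrary. Thus $Z^+$ is the set of triples $(S,a,b)$ satisfying the first two families of equations in \eqref{entries}.

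The coadjoint action for the Poisson bracket of \cite{KP1} is a product. The group $Sp(n)$ conjugates $S$, and $G^+$ acts transitively on the pairs $(a,b)$. The $2n$ equations above have an invertible matrix of Poisson brackets, so they cut out symplectic submanifolds of the orbits. The \emph{leaves} of $Z^+$ are therefore the connected components of the sets on which $S$ lies in a fixed adjoint orbit $\mathcal O_S$ of $Sp(n)$. They are preserved by \eqref{flow} and have dimension
\begin{equation}\label{dim}
2m=\dim\mathcal O_S-2 .
\end{equation}
We call a leaf \emph{generic} if the Casimir polynomial $F_L(2,1,z)=\det(2S-zI)$ has distinct roots. Then $m=n^2-1$.

A \emph{positive isotropic plane} is a $2$-plane in $V$ on which $\omega$ vanishes and $q$ is positive definite. Whether one exists depends only on the leaf.

\subsection{Outline of the paper}

Section \ref{sec:tau} puts the factorization method in the form that we need.

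In Section \ref{sec:leaves} we show that the Pfaff lattice is complete on the leaf through $L$ if and only if either $q$ is positive definite, or there is no positive isotropic plane and all $c_k>0$. The whole hierarchy is then complete as well (Theorem \ref{main1}). No genericity is assumed.

In Section \ref{sec:real} we characterize the individual nonsingular solutions with $\det S\neq0$, for arbitrary spectrum (Theorem \ref{nonsingular}). We then list the three families of generic complete leaves and locate the matrix models.

In Section \ref{sec:level} we prove that on these families the flows of all the $F_{r,k}$ are complete, and we describe the level sets (Theorem \ref{main2}). This strengthens both main results of \cite{KP1}. The integrability theorem gains the topological conclusion of Arnold--Liouville, on exactly those generic leaves where the flows are complete. The moment polytope, which in \cite{KP1} describes a generic orbit of dimension $2n-1$, becomes the base of a torus fibration of the entire level set of dimension $n^2-1$.

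\section{Matrix factorization and the $\tau$-functions}\label{sec:tau}

For a matrix $X$ and $v\in V$, let $\mathcal K(X,v)$ be the matrix with rows $v,vX,\dots,vX^{2n-1}$, and set
\[
\tau_{2k}(X,v)=\pf\big(\omega(vX^i,vX^j)\big)_{0\le i,j<2k}.
\]
Thus $\tau_0=1$, $\tau_2=q_X(v)$ and $\tau_{2n}=\det\mathcal K$. We call the pair $(X,v)$ \emph{positive} if all $\tau_{2k}>0$.

\begin{Lemma}\label{reconstruct}
Let $(X,v)$ be positive and $\tr X=0$. There is a unique matrix $L[X,v]\in Z^+$ of the form $PXP^{-1}$ with $P\in Sp(n)$ and $e_1P\in\R_{>0}v$. It depends smoothly on $(X,v)$, and
\begin{equation}\label{atau}
a_k^2=\tau_{2k-2}\tau_{2k+2}/\tau_{2k}^2 .
\end{equation}
For $L\in Z^+$ the pair $(L,e_1)$ is positive, and $L[L,e_1]=L$.
\end{Lemma}

\begin{proof}
Let $L$ be lower Hessenberg and $R$ invertible and lower triangular. Passing to $R^{-1}LR$ adds $L_{i,i+1}R_{i+1,i}/R_{ii}$ to the trace of the leading $i\times i$ submatrix. Hence conjugation by $G^+$ preserves $Z^+$.

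For $L\in Z^+$, the matrix $R=\mathcal K(L,e_1)$ is lower triangular with diagonal $(1,1,a_1,a_1,a_1a_2,a_1a_2,\dots)$. We have $L=R^{-1}CR$, where the companion matrix $C$ lies in $Z^+$. The trace formula forces $R_{2k,2k-1}=0$, so $R\in G^+$. This gives the positivity of $(L,e_1)$ and \eqref{atau}.

For a positive pair, skew Gram--Schmidt orthogonalization gives a unique smooth factorization $\mathcal K(X,v)=RP$ with $R\in G^+$ and $P\in Sp(n)$. Then $PXP^{-1}=R^{-1}CR\in Z^+$. Conversely, $L=PXP^{-1}\in Z^+$ and $v=\lambda e_1P$ give $\mathcal K(X,v)=\lambda\mathcal K(L,e_1)P$, which proves uniqueness.
\end{proof}

Put $\theta(t,z)=\sum_{j=1}^{2n-1}t_jz^j$. The solution by SR-factorization \cite[\S\S3--4]{KP1} says that $L[X,ve^{\theta(t,X)}]$ solves the hierarchy, and that $b_k=\partial_{t_1}\ln\tau_{2k}$. The trace of the leading $2k\times2k$ part of \eqref{flow} gives
\begin{equation}\label{convex}
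\partial_{t_1}^2\ln\tau_{2k}=\partial_{t_1}b_k=a_kc_k .
\end{equation}
If all $a_k\le e^C$, then $\ln\tau_{2k}-Ck^2$ is concave in $k$ by \eqref{atau}. Hence
\begin{equation}\label{lower}
\ln\tau_{2k}\ge\tfrac kn\ln\tau_{2n}-Ck(n-k).
\end{equation}
The function $\tau_{2n}$ never vanishes along the flows. So a solution continues exactly as long as the pair stays positive, and otherwise some $a_k$ becomes unbounded.

\begin{Lemma}\label{recursion}
Suppose that $\tau_{2k-2}(X,v)\ne0$. Let $x$ be the component of $vX^{2k-2}$ that is $\omega$-orthogonal to $W={\rm span}(v,\dots,vX^{2k-3})$. Then
\[
\tau_{2k}=\tau_{2k-2}\,q_X(x).
\]
In particular, if $q_X$ is positive definite and $v$ is cyclic for $X$, then $(X,v)$ is positive.
\end{Lemma}

\begin{proof}
We have $\tau_{2k}=\tau_{2k-2}\,\omega(x,vX^{2k-1})$. The difference $vX^{2k-1}-xX$ lies in $WX\subset W+\R x$, which is $\omega$-orthogonal to $x$. This proves the formula. If $v$ is cyclic, then $x\neq0$, and the last claim follows by induction.
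\end{proof}

\begin{Remark}
For $X\in\mathfrak{sp}(n)$, definiteness has been used to prevent breakdown of the symplectic Lanczos process \cite{Am}.
\end{Remark}

\section{Completeness of the flows}\label{sec:leaves}

For Toda flows, completeness is governed by total positivity \cite{GS}, and blow-ups of the indefinite Toda lattice were studied in \cite{KY}. Kodama and Pierce \cite{KP2} reduced the Pfaff hierarchy on matrices in $\mathfrak{sp}(n)$ to the indefinite Toda lattice, and found blow-ups in this way. Those matrices are fixed by the $t_1$-flow, and they do not lie in $Z^+$. Here we treat all leaves of $Z^+$.

\subsection{Frames}

\begin{Lemma}\label{frames}
Let $\M$ be the leaf through $L$.
\begin{itemize}
\item[(a)] $\M$ contains matrices with any prescribed $a_k>0$ and $b_k$.
\item[(b)] If $q_L$ has a positive isotropic plane, then $\M$ contains every $L'\in Z^+$ for which $S_{L'}$ is $Sp(n)$-conjugate to $S_L$.
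\end{itemize}
\end{Lemma}

\begin{proof}
Let $q=q_L$. A \emph{frame} is a basis $x=(x_1,\dots,x_n)$ of a Lagrangian subspace with all $q(x_k)>0$. Let $P\in Sp(n)$ have rows $x_1,y_1,\dots,x_n,y_n$. The triple $(PS_LP^{-1},a,b)$ defines a point of $Z^+$ exactly when $q(x_k)=1$ and $2q(x_k,y_k)=b_{k-1}+b_k$.

Given the $x_k$, the $y_k$ are determined up to $y_k\mapsto y_k+\sum_ls_{kl}x_l$ with $s$ symmetric. The second condition expresses $s_{kk}$ through $b$ and the off-diagonal entries of $s$. So the admissible $(P,a,b)$ form a bundle with connected fibers over the normalized frames, and $(a,b)$ is arbitrary in each fiber. This proves (a). It also reduces (b) to the connectedness of the space $\mathcal F$ of frames.

Let $\mathcal F'\supset\mathcal F$ be the set of bases of Lagrangian subspaces with only $q(x_1)>0$ required. It fibers over the cone $\{q>0\}$, which is connected because $q$ has positive index at least two. The fiber is an orbit of the stabilizer of $x_1$ in $Sp(n)$, a connected group. Hence $\mathcal F'$ is connected.

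For signs $\epsilon=(\epsilon_2,\dots,\epsilon_n)$ put
\[
T^\epsilon_s(x)=(x_1,\,x_2+s\epsilon_2x_1,\dots,x_n+s\epsilon_nx_1).
\]
For all large $s$, this map sends a given compact subset of $\mathcal F'$ into $\mathcal F$. Hence the frames $T^\epsilon_s(x)$, with $x\in\mathcal F'$ and $s$ large depending on $x$, lie in a single component $\mathcal F^\epsilon$ of $\mathcal F$.

If $x\in\mathcal F$ and $\epsilon_jq(x_1,x_j)\ge0$ for all $j$, then $T_s^\epsilon(x)\in\mathcal F$ for all $s\ge0$, so $x\in\mathcal F^\epsilon$. Thus the $\mathcal F^\epsilon$ cover $\mathcal F$. A frame with $q(x_1,x_j)=0$ for all $j\ge2$ lies in all of them, so it remains to find one. Take a $q$-orthogonal basis $x_1,x_2$ of a positive isotropic plane, and a Lagrangian subspace $\Lambda$ containing it. Then extend $x_2$ to a basis of $\{x\in\Lambda:q(x_1,x)=0\}$ by vectors close to $x_2$.
\end{proof}

If there is no positive isotropic plane, then $q$ is not positive definite on ${\rm span}(e_{2k-1},e_{2k+1})$. By \eqref{entries}, in this case
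\begin{equation}\label{ck}
|c_k|\ge2\quad\text{on the whole leaf,}
\end{equation}
and the signs of the $c_k$ are constant on the leaf.

\subsection{Global solutions}

\begin{Proposition}\label{global}
If $c_k\ge2$ on a leaf $\M$ for all $k$, then the hierarchy is complete on $\M$.
\end{Proposition}

\begin{proof}
By \eqref{convex}, each $\ln\tau_{2k}$ is convex along the $t_1$-flow. It cannot tend to $-\infty$ in finite time, so the $t_1$-flow is complete on $\M$.

Now let $L\in\M$ have spectral radius $\rho$, let $f$ be a real polynomial, and put $v(t)=e_1e^{tf(L)}$. Suppose that $(L,v(t))$ is positive for $0\le t<T<\infty$. For these $t$ the functions
\[
y_k(t,s)=\ln\tau_{2k}\big(L,v(t)e^{sL}\big)
\]
are defined and convex for all $s\in\R$. We must bound $y_k(t,0)$ from below, uniformly in $t$.

Since $\tau_{2k}$ is homogeneous of degree $2k$ in $v$, we have $\limsup_{|s|\to\infty}y_k/|s|\le2k\rho$. Convexity then gives $|b_k|=|\partial_sy_k|\le2k\rho$. From $\partial_sb_k\ge2a_k$ we get
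\[
\int_0^1\sum_ka_k\,ds\le n(n-1)\rho .
\]
So all $a_k\le n(n-1)\rho$ at some $s(t)\in[0,1]$. The function $y_n$ is bounded for $t<T$, so \eqref{lower} bounds $y_k(t,s(t))$ from below. Also $y_k(t,2)$ is bounded above. With $\lambda=s(t)/2\le\frac12$, convexity gives
\[
(1-\lambda)\,y_k(t,0)\ge y_k(t,s(t))-\lambda\, y_k(t,2).
\]
This is the required bound, so $(L,v(T))$ is positive.
\end{proof}

\subsection{Blow-ups}

\begin{Proposition}\label{blow1}
Suppose that a leaf $\M$ has no positive isotropic plane, and that some $c_k<0$. Then some $t_1$-trajectory in $\M$ blows up.
\end{Proposition}

\begin{proof}
By Lemma \ref{frames}(a) we may start at a point $L$ with all $a_k=1$ and $b_k=0$. Then the functions $y_k=\ln\tau_{2k}(L,e_1e^{tL})$ satisfy $y_k(0)=y_k'(0)=0$, and $y_0=y_n=0$. Suppose that the solution exists for all $t\ge0$.

Let $i\le k\le j$ be a maximal run of indices with $c_k<0$. The neighbors $y_{i-1}$ and $y_{j+1}$ are convex, hence nonnegative. Within the run, \eqref{atau}, \eqref{convex} and \eqref{ck} give
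\[
-y_k''\ge2e^{\delta_k},\qquad \delta_k=\tfrac12(y_{k-1}+y_{k+1})-y_k .
\]
Let $\phi=\pi/(j-i+2)$, and take weights $w_k$ proportional to $\sin((k-i+1)\phi)$ with $\sum_{k=i}^jw_k=1$. Put $u=-\sum_{k=i}^j w_ky_k$. Summation by parts gives $\sum w_k\delta_k\ge(1-\cos\phi)u$. By Jensen's inequality,
\[
u''\ge2e^{(1-\cos\phi)u},\qquad u(0)=u'(0)=0 .
\]
Multiplying by $u'\ge0$ and integrating shows that $u$ becomes infinite in finite time, a contradiction.
\end{proof}

\begin{Proposition}\label{blow2}
Suppose that a leaf $\M$ has a positive isotropic plane, but $q$ is not positive definite. Then some $t_1$-trajectory in $\M$ blows up.
\end{Proposition}

\begin{proof}
Fix $q=q_L$ with $L\in\M$. We construct $X$ and $v_0$ such that $q_X=q$, $\tau_2(X,v_0)=0$, and $(X,v_0e^{tX})$ is positive for small $t<0$. Subtracting a scalar from $X$ preserves these properties, so we may then assume $\tr X=0$. By Lemma \ref{frames}(b), the trajectory $L[X,v_0e^{tX}]$ lies in $\M$, and it blows up at $t=0$.

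\emph{Step 1.} We choose $v_0\ne0$ and $v_1$ with
\[
\omega(v_0,v_1)=q(v_0)=0,\qquad q(v_1)>0,
\]
such that either $v_0\in\ker q$ or $q(v_0,v_1)<0$. Every vector is $\omega$-orthogonal to some nonzero vector of the positive plane. If $q$ is degenerate, apply this to a nonzero $v_0\in\ker q$. Otherwise apply it to a vector $x$ with $q(x)<0$ to get $v_1$. Then ${\rm span}(x,v_1)$ has signature $(1,1)$ and contains a suitable null vector $v_0$.

Extend $x_1=v_0$, $x_2=v_1$ to a basis of a Lagrangian subspace by vectors $x_3,\dots,x_n$ close to $v_1$, so that $q(x_k)>0$ for $k\ge3$. Complete this to a symplectic basis $x_k,y_k$, and let $W_k={\rm span}(x_1,y_1,\dots,x_k,y_k)$.

\emph{Step 2.} We construct $v_2,\dots,v_{2n}$ and define $X$ by $v_jX=v_{j+1}$. Write $\omega_{ij}=\omega(v_i,v_j)$ and $q_{ij}=q(v_i,v_j)$. The condition $q_X=q$ reads
\begin{equation}\label{krylov}
\omega_{i,j+1}+\omega_{j,i+1}=2q_{ij}\qquad(0\le i\le j<2n).
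\end{equation}
It holds for $j=0$. When $v_0,\dots,v_j$ are given and independent, it just prescribes the numbers $\omega(v_i,v_{j+1})$ for $i\le j$. So it can be solved for $v_{j+1}$ in any symplectic subspace containing $v_0,\dots,v_j$.

Choose $v_2\in W_2$. Since $\omega_{12}=q_{11}\ne0$, the vectors $v_0,v_1,v_2$ are independent. Choose $v_3\in W_2$. Then
\[
\tau_4=\omega_{01}\omega_{23}-\omega_{02}\omega_{13}+\omega_{03}\omega_{12}
=q_{11}^2+2q_{02}q_{11}-4q_{01}q_{12}.
\]
If $v_0\in\ker q$, this equals $q_{11}^2>0$. Otherwise we replace $v_2$ by $v_2-sv_0$ before choosing $v_3$. This respects \eqref{krylov} and adds $4sq_{01}^2$ to $\tau_4$. So we can arrange $\tau_4>0$, and then $v_0,\dots,v_3$ span $W_2$.

For $k=3,\dots,n$, solve \eqref{krylov} with $v_{2k-2}\in x_k+W_{k-1}$, and then with $v_{2k-1}\in W_k$. The proof of Lemma \ref{recursion} uses $X$ only on $v_0,\dots,v_{2k-2}$. It gives $\tau_{2k}=\tau_{2k-2}\,q(x_k)>0$, so $v_0,\dots,v_{2k-1}$ span $W_k$. Finally, \eqref{krylov} determines $v_{2n}$.

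\emph{Step 3.} The functions $\tau_{2k}(X,v_0e^{tX})$ with $k\ge2$ are positive near $t=0$. Moreover,
\[
\tau_2(X,v_0e^{tX})=2q_{01}t+(q_{11}+q_{02})t^2+O(t^3)
\]
is positive for small $t<0$ in both cases of Step 1.
\end{proof}

We can now give the classification.

\begin{Theorem}\label{main1}
Let $\M$ be the leaf through any $L\in Z^+$. The following are equivalent.
\begin{itemize}
\item[(i)] The Pfaff lattice is complete on $\M$.
\item[(ii)] Every flow of the Pfaff hierarchy is complete on $\M$.
\item[(iii)] Either $q_L$ is positive definite, or $q_L$ has no positive isotropic plane and $c_k>0$ for $k=1,\dots,n-1$.
\end{itemize}
\end{Theorem}

\begin{proof}
Assume (iii). In the definite case, (ii) follows from Lemma \ref{recursion}, since $e_1e^{\theta(t,L)}$ is cyclic for $L$. In the other case it follows from \eqref{ck} and Proposition \ref{global}. Clearly (ii) implies (i). If (iii) fails, then Proposition \ref{blow1} or \ref{blow2} applies, and (i) fails.
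\end{proof}

We call such a leaf \emph{complete}.

\begin{Example}
If $q$ has rank one, then $c_k=\pm2$, and \eqref{atau} and \eqref{convex} are the Toda equations with signs. So the theorem contains the distinction between the ordinary Toda lattice and the indefinite one of \cite{KY}.
\end{Example}

\section{Real solutions}\label{sec:real}

\subsection{Nonsingular solutions}

Let $L\in Z^+$ have characteristic polynomial $p$. Identify $\R[z]/(p)$ with $V$ by $f\mapsto e_1f(L)$, so that $L$ is multiplication by $z$. Write $V=V_{\rm r}\oplus V_{\rm c}$ according to the real and the nonreal roots. If the real roots $z_1<z_2<\cdots$ are simple, let $\varepsilon_i$ be the component of $e_1$ in the eigenspace of $z_i$, and put
\[
B=\big(\omega(\varepsilon_i,\varepsilon_j)\big).
\]
For real spectrum this is the $B$-matrix of \cite{KP1}. We write $B_I$ for its principal submatrices of even size.

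For simple real spectrum, the following theorem is the usual sign condition for Pfaffian solitons; see \cite{KM,KP1}, and compare \cite{KW} for KP and \cite{BKP} for BKP. The new part is the treatment of multiple and nonreal eigenvalues.

\begin{Theorem}\label{nonsingular}
Suppose that $\det S_L\neq0$. The solution of the hierarchy through $L$ exists for all $t\in\R^{2n-1}$ if and only if all of the following hold: the real eigenvalues are simple, $\omega(V_{\rm r},V_{\rm c})=0$, the form $q$ is positive definite on $V_{\rm c}$, and every $\pf B_I\ge0$.
\end{Theorem}

\begin{proof}
The positive multiples of the $e^{\theta(t,z)}$ form the identity component $U$ of the group of units of $\R[z]/(p)$. Its closure $\overline U$ consists of all $f$ that are nonnegative at the real roots. The solution is global exactly when all $\tau_{2k}(L,f)>0$ on $U$.

Assume this. Then $q\ge0$ on $\overline U$. The eigenvector $x=p/(z-z_i)$ of a multiple real root vanishes at all real roots, and $q(x)=0$. Hence $q(f)+2sq(f,x)\ge0$ for all $f\in U$ and $s\in\R$. This gives $x\in\ker q$, which is impossible. So the real roots are simple.

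For $f\in V_{\rm c}$, both $f$ and all $\varepsilon_i+sf$ lie in $\overline U$, and $q(\varepsilon_i)=0$. Therefore $q(f)\ge0$ and
\[
0=2q(\varepsilon_i,f)=\omega(\varepsilon_i,(z-z_i)f).
\]
So $V_{\rm r}$ and $V_{\rm c}$ are orthogonal for both forms. Since $q$ is nondegenerate, it is positive definite on $V_{\rm c}$. Finally, $f=\sum_{i\in I}\varepsilon_i\in\overline U$ gives $0\le\tau_{|I|}(L,f)=\Delta_I\pf B_I$, where $\Delta_I>0$ is the Vandermonde determinant of the $z_i$ with $i\in I$.

Conversely, assume the four conditions. The number $\tau_{2k}(L,f)$ is the value of $\omega^k/k!$ on $f,zf,\dots,z^{2k-1}f$. Expand $\omega^k/k!$ according to $V_{\rm r}\oplus V_{\rm c}$. In the term indexed by $I$, pass to the vectors $f,\dots,z^{|I|-1}f,\ p_If,\ zp_If,\dots$, where $p_I=\prod_{i\in I}(z-z_i)$. This unitriangular change gives
\begin{equation}\label{expansion}
\tau_{2k}(L,f)=\sum_{|I|\le 2k}\Delta_I\pf B_I\ \prod_{i\in I}f(z_i)\ \tau^{\rm c}_{2k-|I|}(p_If),
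\end{equation}
where $\tau^{\rm c}$ is computed in $V_{\rm c}$. For $f\in U$, the factor $\tau^{\rm c}_{2j}$ is positive if $2j\le\dim V_{\rm c}$ by Lemma \ref{recursion}, and it is zero otherwise. So all terms are nonnegative. Since $\pf B\neq0$, row expansion shows that $B$ has a nonzero principal Pfaffian of each even size. Hence some term with $|I|=\min(2k,\dim V_{\rm r})$ is positive.
\end{proof}

\subsection{Three families of complete leaves}

We call a leaf
\begin{itemize}
\item \emph{definite} if $q$ is positive definite;
\item \emph{Lorentzian} if $q$ has one positive and $2n-1$ negative squares, and all $c_k>0$;
\item \emph{elliptic} if all $c_k>0$ and, in some symplectic coordinates $x_j\in\R^2$,
\[
q=\nu_1|x_1|^2-\sum_{j\ge2}\nu_j|x_j|^2\qquad\text{with}\quad0<\nu_1<\nu_2\le\dots\le\nu_n .
\]
\end{itemize}
Each family fills a nonempty open subset of $Z^+$. Indeed, the conditions are open, and a frame of nearly equal vectors in the proof of Lemma \ref{frames} gives $c_k>0$.

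In the last two cases there is an $S$-invariant decomposition
\begin{equation}\label{split}
V=V_1\oplus V',\qquad \dim V_1=2,\qquad q<0\ \text{on }V'\setminus\{0\},
\end{equation}
which is orthogonal for both forms. For an elliptic leaf this is clear. For a Lorentzian leaf $\det S<0$, so $S$ has a pair of opposite real eigenvalues, and their null eigenvectors span $V_1$. In all three cases $S$ is invertible and semisimple.

\begin{Proposition}\label{families}
Leaves of these three types are complete, and every generic complete leaf is of one of them. If $q_X$ is the form of such a leaf, then $\omega$ is nondegenerate on every even-dimensional $X$-invariant subspace of $V$.

On a definite leaf, $L$ has no real eigenvalue. On a Lorentzian or elliptic leaf, $L$ has simple real spectrum and all $\pf B_I>0$.
\end{Proposition}

\begin{proof}
A Lorentzian form is nonnegative on no plane. In the elliptic case, a plane on which $q\ge0$ is a graph $x_j=x_1T_j$ with $\sum_{j\ge2}\nu_j\|T_j\|^2\le2\nu_1$ in the Frobenius norm. On this plane $\omega$ is $1+\sum\det T_j$ times the area form of $x_1$, and
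\[
\Big|\sum\det T_j\Big|\le\tfrac12\sum\|T_j\|^2\le\nu_1/\nu_2<1 .
\]
So the plane is not isotropic. By Theorem \ref{main1}, all three types are complete. We also see that in all three cases there is no plane on which both $\omega$ and $q$ vanish. The radical of $\omega$ on an even-dimensional invariant subspace has even dimension, and $q(x)=\omega(x,xX)$ vanishes on it. Hence this radical is zero.

Now take a generic complete leaf that is not definite. Then $V$ is a sum, orthogonal for both forms, of the following pieces: definite planes, for eigenvalues $\pm i\nu$ of $S$; planes of signature $(1,1)$, for real pairs; and four-dimensional spaces, for complex quadruples.

A piece of the last kind is $\mathbb C^2$ with $\omega={\rm Re}(xy'-x'y)$ and $q={\rm Re}(\lambda xy)$, where ${\rm Re}\,\lambda\neq0$. It contains the positive isotropic plane $y=({\rm Re}\,\lambda)\bar x$, so it cannot occur. Positive vectors in two different pieces would also span a positive isotropic plane. So exactly one piece $V_1$ is not negative definite. If $V_1$ is indefinite, the leaf is Lorentzian. If $V_1$ is positive and $\nu_1>\nu_j$ for some $j$, then the graph of a reflection $x_1\mapsto x_j$ is a positive isotropic plane. Hence $\nu_1<\nu_j$ for all $j\ge2$, and the leaf is elliptic.

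A definite form has no null vectors, so on a definite leaf $L$ has no real eigenvector. In the other two cases we apply Theorem \ref{nonsingular}. Here $V_{\rm r}\ne0$, since $q$ is not definite. On $V_{\rm r}$ the form $q$ is nondegenerate and has null vectors, so it has a positive vector. With a nonzero vector of $V_{\rm c}$ this would span a positive isotropic plane. So $V_{\rm c}=0$. The $\pf B_I$ are nonnegative by Theorem \ref{nonsingular}, and nonzero by the statement on invariant subspaces.
\end{proof}

\subsection{The matrix models}

\begin{Example}
For the GOE lattice of \cite[\S3]{KP1}, we have $B_{ij}={\rm sign}(j-i)$ after a positive rescaling of the $\varepsilon_i$. Then $2q(\varepsilon_i,\varepsilon_j)=|z_i-z_j|$. If $\sum x_i=0$, then
\[
\sum_{i,j}x_ix_j|z_i-z_j|=-2\int_{\R}\Big(\sum_{z_i<s}x_i\Big)^2ds .
\]
So $q$ is negative definite on a hyperplane, and it has Lorentzian signature. Each $\tau_{2k}$ is a positive sum of exponentials, so $c_k>0$ by \eqref{convex} and \eqref{ck}. Thus the whole leaf through a GOE solution is complete, and so are all nearby leaves.
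\end{Example}

\begin{Example}
For the GSE lattice, $\omega(f,g)=\sum_{k=1}^nw_k(fg'-f'g)(z_k)$ with $w_k>0$. Here $q(f)=\sum w_kf(z_k)^2$ has rank $n$, and the idempotents of two roots span a positive isotropic plane. So the GSE solution is nonsingular, but its leaf is \emph{not} complete. It is the limit, as ${\rm Im}\,z_k\to0$, of
\[
\omega(f,g)=\sum_k\frac{w_k}{{\rm Im}\,z_k}\,{\rm Im}\big(\overline{f(z_k)}\,g(z_k)\big),\qquad q(f)=\sum_kw_k|f(z_k)|^2 .
\]
These are discrete versions of the skew product of the symplectic Ginibre ensemble \cite{Ka}, and they lie on definite leaves.
\end{Example}

\section{Geometry of the level sets}\label{sec:level}

In this section $\M$ is a definite, Lorentzian or elliptic leaf of dimension $2m$, not necessarily generic. A \emph{level set} is a nonempty subset of $\M$ obtained by fixing all the $F_{r,k}$. It is \emph{regular} if the differentials of the $F_{r,k}|_\M$ have rank $m$ at all its points.

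\subsection{The integrals as shifted invariants}

Fix $S$ and $q$ at one point of $\M$. Write a matrix $X$ with $S_X=S$ as $X=S+K$, and put
\[
A=S^{-1},\qquad Y=KS^{-1}.
\]
The forms $q(x,yA)=\omega(x,y)$ and $q(x,yY)=\omega(x,yK)$ are skew. So $A\in\mathfrak{so}(q)$, and $K\mapsto Y$ is a linear isomorphism onto $\mathfrak{so}(q)$. We have
\begin{equation}\label{shift}
F_X(x,y,z)=\det S\cdot\det[xI+(x-2y)Y-zA].
\end{equation}
Thus the integrals are argument shifts of invariants of $\mathfrak{so}(q)$. A similar identification, with the symmetric and skew forms exchanged, is used for the Bloch--Iserles system in \cite{BBIMR}.

We use the following result. Let $A$ be a semisimple element of a complex semisimple Lie algebra, with adjoint orbit $\mathcal O_A$. Then the coefficients in $z$ of the functions $f(Y-zA)$, for all invariant polynomials $f$, generate an algebra of transcendence degree $\frac12\dim\mathcal O_A$ plus the rank. See \cite{MF} for regular $A$, and \cite{Bo} and \cite[\S2]{MY} in general.

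\begin{Lemma}\label{rank}
The regular level sets cover a dense open subset of $\M$.
\end{Lemma}

\begin{proof}
The centralizer of $A$ in $\mathfrak{so}(q)$ equals that of $S$ in $\mathfrak{sp}(n)$, since each is the Lie algebra preserving both forms. By \eqref{dim}, $\dim\mathcal O_A=2m+2-2n$. The coefficients of the Pfaffian of $Y-zA$ are algebraic over those of its determinant. So the map $K\mapsto F_{S+K}$ has generic rank $m+1$. Adding a scalar to $K$ only shifts $z$, and does not change the rank. Hence the restriction $\Phi$ of this map to traceless $K$ has generic rank at least $m$.

Near any $L\in\M$, the map $K\mapsto L[S_L+K,e_1]$ goes into $\M$ and preserves the integrals. So the rank of the integrals at $L$ is at least the corresponding rank of $\Phi$. It is at most $m$, because they are in involution.

The values of $\Phi$ at points of rank less than $m$ lie in an algebraic set of dimension less than $m$. Choose a polynomial that vanishes on this set but not on the whole image of $\Phi$. It defines a nonzero analytic function on $\M$, and every level set outside its zero set is regular.
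\end{proof}

\subsection{Compactness modulo the hierarchy}

\begin{Lemma}\label{compact}
Let $\mathcal X$ be the set of $X$ with $S_X=S$ and with given $F_X$. In the definite and elliptic cases $\mathcal X$ is compact. In the Lorentzian case, every element of $\mathcal X$ is $Sp(n)$-conjugate to an element of a fixed compact subset of $\mathcal X$.
\end{Lemma}

\begin{proof}
By \eqref{shift}, the spectra of $Y$ and of every $A+\epsilon Y$ are constant on $\mathcal X$. In the definite case $-\tr Y^2$ is a positive definite form, and we are done.

In the other cases we use \eqref{split}. Let $e_\pm\in V_1\otimes\mathbb C$ be eigenvectors of $A$ with eigenvalues $\pm\lambda$ and $q(e_+,e_-)=1$. These eigenvalues are simple. The element $Y$ is determined by $\alpha=q(e_+Y,e_-)$, the components $x_\pm$ of $e_\pm Y$ in $V'\otimes\mathbb C$, and its compression $Y'$ to $V'$. The eigenvalue of $A+\epsilon Y$ near $\lambda$ is $\lambda+\epsilon\alpha+\epsilon^2\beta+O(\epsilon^3)$, where
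\[
\beta=-q\big(x_+(\lambda-A|_{V'})^{-1},\,x_-\big).
\]
So $\alpha$ and $\beta$ are constant on $\mathcal X$, and so is
\begin{equation}\label{trace}
\tr Y^2=2\alpha^2-4q(x_+,x_-)+\tr Y'^2 .
\end{equation}
We use the Euclidean norm given by $-q$ on $V'$.

In the elliptic case take $\lambda=i/\nu_1$ and $e_-=\bar e_+$, so that $x_-=\bar x_+$. The operator $i(\lambda-A|_{V'})^{-1}$ is Hermitian, with positive eigenvalues $(\nu_1^{-1}\pm\nu_j^{-1})^{-1}$. Hence $\beta$ bounds $x_\pm$, and then \eqref{trace} bounds $Y'$.

In the Lorentzian case $\lambda$, $e_\pm$ and $x_\pm$ are real. The maps $e_\pm\mapsto s^{\pm1}e_\pm$, extended by the identity on $V'$, are symplectic and commute with $S$. Conjugation by them rescales $x_+$ and $x_-$ by reciprocal factors. So it suffices to bound the closed subset of $\mathcal X$ on which $\big||x_+|-|x_-|\big|\le1$.

If this subset were unbounded, a limit of the elements $Y/\|Y\|$ would be a nonzero nilpotent $Y\in\mathfrak{so}(q)$ with
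\[
\alpha=\beta=0,\qquad |x_+|=|x_-|.
\]
A nonzero nilpotent element of the Lorentz algebra has a single nontrivial Jordan block, of size three. So the $2$-form $\varphi(x,y)=q(xY,y)$ has rank two, and $\varphi\wedge\varphi=0$. Evaluating on $e_+$, $e_-$ and two vectors of $V'$ gives $x_+\wedge x_-=0$. Thus $x_-=\pm x_+$. With $w=x_+(\lambda-A|_{V'})^{-1}$ we obtain
\[
0=\beta=\mp q\big(w,w(\lambda-A)\big)=\mp\lambda\,q(w).
\]
Hence $x_\pm=0$. Then $Y=Y'$ is nilpotent and skew for a definite form, so $Y=0$, a contradiction.
\end{proof}

Let $\N$ be a level set on which $L$ has distinct eigenvalues $z_1,\dots,z_{2n}$. In the Lorentzian and elliptic cases this is automatic, and we list them in increasing order. In the definite case we number them so that $z_{2j}=\bar z_{2j-1}$. There the eigenvalues are distinct on a dense open subset of $\M$, as one sees by letting $K$ act by distinct scalars on $n$ orthogonal invariant planes of $S$.

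Let $H$ be the space of $t\in\R^{2n-1}$ for which all $\theta(t,z_i)$ are real. It acts on $\N$ through the hierarchy. Its dimension is $n-1$ in the definite case, and $2n-1$ otherwise.

\begin{Lemma}\label{cocompact}
Every sequence in $\N$ can be moved termwise by $H$ to a sequence that has a subsequence converging in $\N$.
\end{Lemma}

\begin{proof}
By Lemma \ref{compact}, a subsequence has the form $L[X_j,v_j]$ with $S_{X_j}=S$ and $X_j\to X$. The limit $X$ has the same simple spectrum. Using $H$ and a positive scalar, we give every component of $v_j$ in the eigenspaces of $X_j$ length one. After passing to a further subsequence, $v_j$ converges to a cyclic vector $v$ of $X$.

The pair $(X,v)$ is positive. In the definite case this is Lemma \ref{recursion}. In the other cases its numbers $\pf B_I$ are limits of positive numbers, and they are nonzero by Proposition \ref{families}. So \eqref{expansion} gives $\tau_{2k}=\sum_{|I|=2k}\Delta_I\pf B_I>0$.

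Hence $L[X_j,v_j]\to L[X,v]$. For large $j$, the segment from $(X_j,v_j)$ to $(X,v)$ consists of positive pairs with the same $S$. So the limit lies in $\M$, and therefore in $\N$.
\end{proof}

\subsection{The moment map}

For $L\in\N$, define $B=(\omega(\varepsilon_i,\varepsilon_j))$ from all $2n$ eigencomponents of $e_1$, real or not. Let $\chi_I\in\R^{2n}$ be the indicator vector of $I$. The moment map of \cite[\S5]{KP1}, with the same formula used for nonreal spectrum, is
\[
\mu(L)=\sum_{k=1}^{n-1}\frac{\sum_{|I|=2k}|\pf B_I|^2\,\chi_I}{\sum_{|I|=2k}|\pf B_I|^2}.
\]
In the Lorentzian and elliptic cases, let $\Pi$ be the convex hull of the permutations of
\[
(n-1,\,n-1,\,n-2,\,n-2,\dots,0,\,0).
\]
This is the polytope of \cite{KP1}, with $(2n)!/2^n$ vertices. In the definite case, let $\Pi$ be the convex hull of those permutations that lie in $D=\{s:s_{2j-1}=s_{2j}\text{ for all }j\}$. This is the permutohedron of $S_n$. In each case $\dim\Pi=\dim H$. We write $\Pi^\circ$ for the relative interior.

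\begin{Theorem}\label{main2}
Let $\M$ be a definite, Lorentzian or elliptic leaf of dimension $2m$.
\begin{itemize}
\item[(a)] The flows of all the integrals $F_{r,k}$ are complete on $\M$.
\item[(b)] Let $\N$ be any level set, with distinct eigenvalues in the definite case. There is a compact space $T$ and a homeomorphism $\N\cong T\times\Pi^\circ$ under which $\mu$ is the second projection.
\item[(c)] If $\N$ is also regular, this is a diffeomorphism, and $T$ is a finite disjoint union of tori of dimension $m-\dim\Pi$. Such level sets cover a dense open subset of $\M$.
\end{itemize}
In particular, on a generic leaf of $Z^+$ all the flows are complete if and only if the leaf is of one of the three types. The components of the level sets in {\rm(c)} are then
\[
\mathbb T^{n^2-n}\times\R^{n-1}\quad\text{(definite)},\qquad
\mathbb T^{n^2-2n}\times\R^{2n-1}\quad\text{(Lorentzian, elliptic)},
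\]
and the flows act on them by translations.
\end{Theorem}

\begin{proof}
(a) Let $F=F_{r,k}$. First take a level set $\N$ with distinct eigenvalues. The vector field of $F$ commutes with the action of $H$, so the interval of existence of its trajectories is constant on $H$-orbits. By Lemma \ref{cocompact}, all trajectories in $\N$ exist on a common interval around $0$. Hence they exist for all time.

It remains to treat repeated eigenvalues on a definite leaf. Let $L(t)$ solve \eqref{flow} on a bounded interval. Define $R\in G^+$ and $P\in Sp(n)$ by
\[
\dot R=R\,\pi_{\mathfrak k}\nabla F(L),\qquad \dot P=\big(\pi_{\mathfrak{sp}}\nabla F(L)\big)P,\qquad R(0)=P(0)=I,
\]
and put $g=RP$. Then $X=P^{-1}LP=g^{-1}L(0)g$ satisfies
\[
\dot g=g\,\nabla F(X),\qquad \dot X=[X,\nabla F(X)],\qquad L=L[X,e_1g].
\]
Since $F$ is $Sp(n)$-invariant, $\dot X$ is orthogonal to $\mathfrak{sp}(n)$ for the trace form. So $S_X$ is constant, and $X$ is bounded by Lemma \ref{compact}. Hence $g$ has invertible limits at the ends of the interval. There $e_1g$ is still cyclic for $X$, so the pair is positive by Lemma \ref{recursion}. Thus $L(t)$ converges in $Z^+$, and the solution extends.

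(b) We use a standard fact \cite[\S4.2]{Fu}. For finitely many vectors $\chi$ and weights $w_\chi>0$, the gradient of $\frac12\ln\sum w_\chi e^{2\langle s,\chi\rangle}$ is a diffeomorphism onto the relative interior of their convex hull. Here $s$ is taken modulo the vectors orthogonal to all differences of the $\chi$.

An element $t\in H$ multiplies $B_{ij}$ by $e^{s_i+s_j}$, up to a common factor, where $s_i=\theta(t,z_i)$. So along an $H$-orbit, $\mu$ is the gradient of
\[
\Psi(s)=\frac12\ln\prod_{k=1}^{n-1}\ \sum_{|I|=2k}|\pf B_I|^2e^{2\langle s,\chi_I\rangle}.
\]
The product is a single sum of the above kind. Its polytope is the Minkowski sum of the polytopes of the factors.

In the Lorentzian and elliptic cases, $t\mapsto s$ identifies $H$ with $\R^{2n}/\R(1,\dots,1)$. All $\pf B_I$ are nonzero by Proposition \ref{families}. So the factors give hypersimplices, and their sum is $\Pi$.

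In the definite case, $t\mapsto s$ identifies $H$ with $D/\R(1,\dots,1)$. Complex conjugation shows that $\mu$ takes values in $D$, so $\mu$ is the gradient of $\Psi|_D$. The projections to $D$ of the $\chi_I$ with $|I|=2k$ lie in $\{s\in D\cap[0,1]^{2n}:\sum s_i=2k\}$. The vertices of this polytope are the $\chi_I$ with $I$ stable under conjugation. For these $I$ we have $\pf B_I\ne0$ by Proposition \ref{families}. Again the sum is $\Pi$.

So for each $L\in\N$, the map $t\mapsto\mu(t\cdot L)$ is a diffeomorphism from $H$ onto $\Pi^\circ$. Let $T$ be one fiber of $\mu$ in $\N$. The orbit of $L$ meets $T$ in exactly one point $\pi(L)$. By the implicit function theorem, $(\pi,\mu):\N\to T\times\Pi^\circ$ is a homeomorphism, and it is a diffeomorphism when $\N$ is regular. Applying $\pi$ to the sequences in Lemma \ref{cocompact} shows that $T$ is compact.

(c) On a regular level set, the vector fields of the $F_{r,k}$ are complete, commute and span the tangent spaces. So each component is a connected abelian Lie group on which they act by translations \cite[\S49]{Ar}. Its quotient by $H$ is a component of the compact manifold $T$, and is therefore a torus. The density statement follows from Lemma \ref{rank} and the genericity of distinct eigenvalues.

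Finally, if all the flows on a generic leaf are complete, then so is the $t_1$-flow. By Theorem \ref{main1} and Proposition \ref{families}, the leaf is of one of the three types. Putting $m=n^2-1$ gives the stated dimensions.
\end{proof}

\begin{Example}
For $n=2$, a level set on a Lorentzian or elliptic leaf fibers over the open octahedron, and a regular one is a finite union of open octahedra. For $n=3$, the regular level sets on generic Lorentzian and elliptic leaves have components $\mathbb T^3\times\R^5$, over a polytope with $90$ vertices. On generic definite leaves the components in (c) are $\mathbb T^6\times\R^2$, over a hexagon.
\end{Example}

\begin{Remark}
Theorem \ref{main1} also gives complete leaves outside the three families, such as the Toda leaves of rank one. They are not generic, and we make no claim about the additional flows on them. We have not determined the number of tori in $T$.
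\end{Remark}

\end{document}
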